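# Parameter Estimation-based Adaptive Output Feedback: Global Regulation of Stabilizable and Detectable Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the existence of adaptive output feedback controllers for nonlinear systems whose unknown parameters enter nonlinearly. We show that one continuous, finite-dimensional controller globally regulates a whole family of real-analytic plants if each plant is stabilizable by state feedback and detectable, with bounds that are uniform on compact sets of parameters. Detectability is meant in the sense of input-output-to-state stability. The plants need not be observable, identifiable, minimum phase or forward complete, and the control direction may be unknown. The design borrows from generalized parameter estimation-based observers the idea of treating the initial state as a constant parameter described by a regression equation. Two controllers are given. The first ensures regulation for unbounded parameter sets. The second ensures uniform global asymptotic stability for compact ones, and in this case the stabilizability assumption is also necessary.

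## 1 Problem Formulation

We consider uncertain nonlinear systems of the form

$$
\dot x=f(x,u,\theta),\qquad y=h(x,\theta), \tag{1}
$$

with state $x\in\mathbb R^n$, input $u\in\mathbb R^m$, measured output $y\in\mathbb R^p$ and an *unknown* constant parameter $\theta\in\Theta\subset\mathbb R^q$. The mappings $f$ and $h$ are $C^1$ for $\theta$ in an open set containing $\Theta$. For each $\theta$ they are real analytic in $(x,u)$ and satisfy $f(0,0,\theta)=0$, $h(0,\theta)=0$.

We look for one controller

$$
(\dot\chi,\dot\phi,\dot a)=F(\chi,\phi,a,y),\qquad u=H(\chi,\phi,a), \tag{2}
$$

with $F$ and $H$ continuous. Here $\chi$ evolves in a finite product of lines and half-lines, $\phi$ is an angle and $a\ge0$ is an adaptive gain. *For all* $\theta\in\Theta$ and all initial conditions, the closed-loop signals must be bounded and

$$
\lim_{t\to\infty}\big(|x(t)|+|u(t)|+|\chi(t)|\big)=0. \tag{3}
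$$

When $\Theta$ is compact we ask for more, namely, that $a$ be absent and that

$$
|x(t)|+|u(t)|+|\chi(t)|\le\beta\big(|x(0)|+|\chi(0)|,t\big) \tag{4}
$$

for some $\beta\in\mathcal{KL}$ independent of $\theta$. Uniqueness of solutions is not assumed, and every statement refers to all maximal solutions.

For linear plants of known order, stabilizability and detectability are all that adaptive regulation requires [3]. It is natural to ask whether the same is true for nonlinear plants. The answers known to us all impose further structure.

- The global output feedback designs of [4,5] need a minimum phase plant of known relative degree, with nonlinearities that depend only on the output.
- The design of [7] needs linear growth in the unmeasured states.
- In [6,8] the state is measured, and the plant is triangular or linearly parameterized.
- Switching schemes [9,10] presuppose a list of controllers that contains a suitable one, or controllers that tolerate the errors of given estimators.

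Part of the difficulty is present even when $\theta$ is known. The separation theorems of [11,12] assume observability for all inputs. Weaker observability has given local [13], semiglobal practical [14] and semiglobal [15] results; see also [16], and [17] for a recent result under contraction hypotheses. The closest work in spirit is [18], which characterizes the analytic systems that admit an *abstract* regulator, with no restriction on its memory or continuity.

To our knowledge the question has remained open for controllers of the form (2), even for compact $\Theta$. We answer it affirmatively with the key idea of the generalized parameter estimation-based observer (GPEBO) of [1], which extends [2]. The result has the following features.

**(F1)** The assumptions are that each plant is stabilizable when $x$ and $\theta$ are known, and that it is detectable. No observability, identifiability or excitation condition is imposed.

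**(F2)** The parameters enter nonlinearly, may multiply unmeasured states and need not have a known bound.

**(F3)** The result is global and involves no growth condition. The plants may have finite escape times.

**(F4)** The controller is a differential equation of order $p(2n+2q+3)+4$ with a continuous right-hand side.

**(F5)** For compact $\Theta$ we obtain (4), for which the stabilizability assumption is necessary.

The result is an existence theorem, and the controller is not proposed as a practical design.

Section 2 recalls GPEBO and explains how it is used. The results are stated in Section 3, discussed in Section 4 and applied in Section 5. Section 6 concludes, and the appendices contain the proofs.

## 2 Review of GPEBO and Introduction to the New Controller

### 2.1 Basic construction of GPEBO

For a system $\dot x=\Lambda(u,y)x+B(u,y)$, GPEBO runs a copy $\xi$ of the system and the fundamental matrix $\Phi$ of its linear part. Then $x=\xi+\Phi z$, where $z=x(0)-\xi(0)$ is *constant*. If the output is affine in the state, filtering the measurements gives a regression equation $Y=\Omega z$. Under an excitation condition, $z$ is recovered from it in finite time.

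### 2.2 New construction

We keep this scheme, with $z=(x(0),\theta)$ and with the flow of (1) in place of $\Phi$. Three obstacles appear.

The first is that the regression is no longer linear, and excitation cannot be assumed. We apply a short probing input and filter the output into a vector $Y=\Psi(z)$ of fixed dimension. This vector contains everything that any experiment could reveal about $z$.

The second is that $Y$ does not determine $z$, and in general no solution of $Y=\Psi(z)$ can be chosen continuously in $Y$. We therefore use several approximate solutions, which *take turns*. Each one drives a copy of the plant towards the origin, for a time proportional to its weight in a partition of unity. One of the turns is long. During it the input and output become small, and by detectability so does the true state. The number of turns is bounded by a dimension argument, so the other turns do limited harm.

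The third is that this plan needs bounds on $|x|$ and $\theta$. They are supplied by a norm estimator and an adaptive gain, and the plan is repeated. If the bounds are wrong, a clock accelerates and ends the attempt before the state can escape.

## 3 Main Results

### 3.1 Assumptions and two lemmas

Let $\Theta=\bigcup_{k\ge0}\Theta_k$, with $\Theta_0\subset\Theta_1\subset\cdots$ compact. Every open or closed set has this form.

**Assumption 1 (stabilizability).** For each $k$ there is $\beta_k\in\mathcal{KL}$ with the following property. For each $\theta\in\Theta_k$ there is a continuous state feedback $\dot\zeta=F_\theta(\zeta,x)$, $\zeta(0)=0$, $u=H_\theta(\zeta,x)$ under which all solutions of (1) extend to $[0,\infty)$ and satisfy

$$
|x(t)|+|u(t)|\le\beta_k(|x(0)|,t). \tag{5}
$$

**Assumption 2 (detectability).** There are $\sigma,\alpha_k\in\mathcal K_\infty$ and $C^1$ functions $V_\theta\ge0$ such that, for $\theta\in\Theta_k$, we have $|x|\le\alpha_k(V_\theta(x))$, $V_\theta(x)\le\alpha_k(|x|)$ and

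$$
\nabla V_\theta(x)\cdot f(x,u,\theta)\le-V_\theta(x)+\sigma\big(|u|+|h(x,\theta)|\big). \tag{6}
$$

Gains $\sigma_k$ that depend on $k$ reduce to this case: take $\sigma=\sum_k2^{-k}\sigma_k/\sigma_k(k+1)$ and divide each $V_\theta$ by a constant.

We may suppose that $\alpha_k(s)\ge s$ and that $\alpha_k$ and $\beta_k$ are nondecreasing in $k$. Fix continuous functions $L_k(s)\ge1$, nondecreasing in $s$ and $k$, with

$$
|f(x,u,\theta)|+|h(x,\theta)|\le sL_k(s)\qquad\text{for }|x|,|u|\le s,\ \theta\in\Theta_k. \tag{7}
$$

Let $\mathcal M$ be the class of continuous functions $(a,s)\mapsto\gamma_a(s)$ on $\mathbb R_+^2$ that are nondecreasing in $a$ and of class $\mathcal K_\infty$ in $s$. Given any sequence $\gamma^k\in\mathcal K_\infty$, linear interpolation of its partial maxima gives $\gamma\in\mathcal M$ with $\gamma_a\ge\gamma^k$ for all $k\le a+1$.

A *level* is a pair $\ell=(r,a)$ with $r>0$ and $a\ge0$. We put $k(\ell)=\lfloor a\rfloor+1$ and define two sets of *candidates* $z=(x_0,\theta)$:

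$$
Z(\ell)=\{|x_0|\le r,\ \theta\in\Theta_{\lfloor a\rfloor}\},\qquad
Z^+(\ell)=\{|x_0|\le 2r,\ \theta\in\Theta_{k(\ell)}\}.
$$

Two candidates are *indistinguishable* if they give the same output for every continuous input with $u(0)=0$, as long as both solutions exist.

To define the probing input, list the $\mathbb R^m$-valued polynomials with rational coefficients that vanish at $0$ as $P_1,P_2,\dots$, each one infinitely often. On $[2^{-j},2^{1-j}]$, let $v(s)$ follow $P_j(s-2^{-j})$ for a time so short that $|v|\le2^{-j}$, and then return linearly to zero. With $v(0)=0$, the function $v$ is continuous on $[0,1]$ and $v(1)=0$.

Choose a continuous $\tau:\mathbb R_+^2\to(0,1]$ with $3\tau(\ell)L_{k(\ell)}(3r)\le1$. The *probing input* is

$$
u(t)=r\,v(t/\tau),\qquad 0\le t\le\tau=\tau(\ell). \tag{8}
$$

By (7), it keeps the solutions that start from $Z^+(\ell)$ in the ball $|x|\le3r$.

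Let $N=2(n+q)+3$. Given real numbers $\lambda_1,\dots,\lambda_N$, put

$$
W(t,\ell)=\frac r\tau\,s(1-s)\,\mathrm{col}\big(e^{\lambda_1s}I_p,\dots,e^{\lambda_Ns}I_p\big),\qquad s=t/\tau,
$$

for $t\le\tau$, and $W=0$ for $t>\tau$. The regression equation is

$$
Y=\Psi(z,\ell):=\int_0^\tau W(t,\ell)\,y(t)\,dt\in\mathbb R^{Np}, \tag{9}
$$

where $y$ is the output of the candidate $z$ under (8).

**Lemma 1.** *For almost every $(\lambda_1,\dots,\lambda_N)$ the following holds at all levels: if $z,z'\in Z^+(\ell)$ and $\Psi(z,\ell)=\Psi(z',\ell)$, then $z$ and $z'$ are indistinguishable.*

We fix such numbers. For $z\in Z^+(\ell)$ and any input, define $R$ by

$$
\dot R=-R+\sigma(|u|+|y|),\qquad R(0)=\alpha_{k(\ell)}(2r). \tag{10}
$$

By (6), $V_\theta(x(t))\le R(t)$. In particular, the solution cannot escape while $R$ is bounded.

**Lemma 2.** *Under Assumptions 1 and 2 there is $\kappa\in\mathcal M$ with the following property. For every continuous positive function $\eta(\ell)$ there are continuous functions $T(\ell)\ge\tau(\ell)+1/r$ and $U(t,\ell,Y)$, defined for all $t\ge0$, all levels and all $Y\in\mathbb R^{Np}$, such that:*

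*(a) $|U|\le\kappa_a(r)$, $U$ equals (8) for $t\le\tau(\ell)$, and $U=0$ for $t\ge T(\ell)$.*

*(b) If $z\in Z(\ell)$ and $u=U(\cdot,\ell,\Psi(z,\ell))$, then the solution exists on $[0,T(\ell)]$ and satisfies*

$$
R(t)<\kappa_a(r),\qquad \int_0^\tau|W||y|\,dt<\kappa_a(r),\qquad R(T(\ell))\le\eta(\ell).
$$

### 3.2 An adaptive regulator

Define

$$
\mu(s)=\frac1{\ln(1+1/s)},\qquad \Gamma(s)=\int_1^s\frac{\mu(w)}{w}\,dw,\qquad E(s)=\Gamma^{-1}\big(\Gamma(s)+4\big).
$$

The function $\Gamma$ is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. With $\mu(0)=E(0)=0$, both $\mu$ and $E$ are of class $\mathcal K_\infty$.

Choose $g,\gamma\in\mathcal M$ such that, with $\varsigma=\alpha_k((2+a)s)$,

$$
\begin{aligned}
g_a(s)&\ge L_k(\varsigma)\mu(\varsigma)&&\text{for all }k\le a+s,\\
\gamma_a(s)&\ge s+E(\varsigma)+\sigma\big(E(\varsigma)L_k(E(\varsigma))\big)&&\text{for all }k\le a.
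\end{aligned} \tag{11}
$$

They can be taken of the form $\tilde g_{a+s}((2+a)s)$ and $\tilde\gamma_a((2+a)s)$, with $\tilde g,\tilde\gamma\in\mathcal M$. Note that $g_a\ge\mu$ and $\gamma_a(s)\ge s$. Let $\kappa$, $T$ and $U$ be given by Lemma 2, with $\eta$ chosen so that

$$
\gamma_{a+r}\big(\gamma_{a+r}(\eta(\ell))\big)\le r/2. \tag{12}
$$

The angle $\phi$ is taken modulo $2$. We call $[0,1]$ the *fast arc*, $[1,2]$ the *slow arc*, and a passage through both a *cycle*. We use three more ingredients.

- $\nu(\phi)=\sqrt{\phi(1-\phi)}$ on the fast arc, and $\nu=0$ on the slow arc.
- $b_1,b_2,b_3\ge0$ are continuous, have unit integral, and are supported in the first, second and last third of the fast arc, respectively.
- $G(w)=\pi(1+|w|)w/\sqrt{|w|}$, with $G(0)=0$, for scalar or vector $w$.

**Proposition 1.** *Consider the system (1) under Assumptions 1 and 2. Let $\chi=(\rho,r,Y)\in\mathbb R_+^2\times\mathbb R^{Np}$ and $\ell=(r,a)$, and define the controller*

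$$
\begin{aligned}
\dot\rho&=-\rho+\sigma(|u|+|y|),\\
\dot\phi&=\omega:=\frac1{T(\ell)}+\nu(\phi)g_a(\rho)+g_a\big(2[\rho-\kappa_a(r)]_+\big),\\
\dot a&=\omega\,b_1(\phi)\,r,\\
\dot r&=\omega\big[-b_2(\phi)G(r)+b_3(\phi)\gamma_a(\rho)\big],\\
\dot Y&=-\omega\,b_2(\phi)G(Y)+W(\hat t,\ell)\,y-\big[|Y|-\kappa_a(r)\big]_+Y,\\
u&=U(\hat t,\ell,Y),
\end{aligned} \tag{13}
$$

*where $\hat t=[\phi-1]_+T(\ell)$ for $\phi\in[0,2]$, and $1/T$, $W$ and $U$ are set to zero when $r=0$. This controller is continuous. For every $\theta\in\Theta$ and all initial conditions, the closed-loop solutions are defined and bounded on $[0,\infty)$, the gain $a$ converges, and (3) holds.*

On the fast arc $u=0$, and the controller increases $a$, clears $r$ and $Y$, and loads a new bound $r$. On the slow arc it executes the plan of Lemma 2. The last term of $\omega$ is active only when $\rho$ exceeds the bound predicted by the plan.

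### 3.3 A uniformly stabilizing controller

**Proposition 2.** *Let $\Theta$ be compact, let $\Theta_k=\Theta$ for all $k$, and let Assumption 2 hold. Then a controller that achieves (4) exists if and only if Assumption 1 holds. One such controller is (13) with $a\equiv0$ and the equation for $\dot a$ removed.*

## 4 Discussion

**D1.** Assumption 1 allows static, dynamic and time-varying feedbacks, with no regularity in $\theta$. Its uniformity is automatic in the usual certainty-equivalence setting. Suppose that $u=K(x,\theta)$ is jointly continuous, vanishes at $x=0$, and makes the origin globally asymptotically stable for each $\theta\in\Theta$. By [21], the loop with parameter $\theta_0$ has a smooth, proper, strict Lyapunov function. On any compact set that excludes the origin, its derivative remains negative for $\theta$ near $\theta_0$. Finitely many such neighborhoods cover $\Theta_k$. Stability, boundedness and attractivity are therefore uniform on $\Theta_k$, which gives (5).

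**D2.** For a single plant, Assumption 2 is equivalent to input-output-to-state stability, by [19, Theorem 1] and the rescaling in [20]. For a linear plant it is ordinary detectability. We do not claim that it is necessary, but it cannot simply be dropped. The plant $\ddot y=\dot y^3+u$ is stabilizable and observable for all inputs, yet no continuous dynamic output feedback stabilizes it globally [22].

**D3.** If $y=x$, Assumption 2 holds with $V_\theta=|x|^2$. Proposition 2 then has no side condition. A compact family of analytic plants is uniformly stabilized by one dynamic state feedback exactly when its members can be stabilized separately with a common bound.

**D4.** The angle $\phi$ cannot be dispensed with in Proposition 2. The plant $\dot x=u$, $y=x^2$ satisfies both assumptions, but no continuous time-invariant output feedback with a Euclidean state space makes the origin asymptotically stable [13].

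**D5.** Several ingredients come from earlier work.

- The reduction to a constant unknown, a regression and copies of the plant follows [1,2].
- Controlling a state through one that is indistinguishable from it goes back to [18].
- Alternating between probing and control is used in [13,14].
- The input (8) is a universal input in the sense of [23].
- The dimension count in Lemma 1 is that of [13,24,25].
- The estimator $\rho$ comes from [19] and was used for global output feedback in [12].
- The law for $a$ is in the tradition of [3], and $G$ is a fixed-time vector field [27].
- Time-sharing among controllers was used for simultaneous stabilization in [26].

The new steps are the continuous time-sharing among approximate solutions of the regression, with an overshoot bound that does not depend on the required accuracy, and the clock that makes the scheme global.

## 5 Applications

### 5.1 An academic example

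Consider

$$
\dot x=x^3e^{\theta_1x^2}+\theta_2u,\qquad y=x^2,\qquad \theta_2\ne0.
$$

The control direction is unknown, and solutions can escape in finite time. Under the input $u=0$, the states $x$ and $-x$ give the same output. No input at all distinguishes $(x_0,\theta_1,\theta_2)$ from $(-x_0,\theta_1,-\theta_2)$.

Assumption 1 follows from D1 with $K=-(x+x^3e^{\theta_1x^2})/\theta_2$. Assumption 2 holds with $V_\theta=x^2$, because $|x|=\sqrt y$. Hence Proposition 1 applies.

### 5.2 A parameter multiplying an unmeasured nonlinearity

Consider

$$
\dot x_1=x_2,\qquad \dot x_2=\theta_1x_2^2+\theta_2u,\qquad y=x_1,\qquad\theta_2\ne0.
$$

By [22], the exponent $2$ is the largest integer for which global output feedback stabilization is possible, even with known parameters. Assumption 1 holds with $K=-(\theta_1x_2^2+x_1+x_2)/\theta_2$.

To check Assumption 2, put $w=\int_0^ye^{-\theta_1s}ds$ and $\varrho=x_2e^{-\theta_1y}-w$. Then

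$$
\dot y=e^{\theta_1y}(\varrho+w),\qquad \dot\varrho=-\varrho-w+\theta_2ue^{-\theta_1y}.
$$

The function $V_\theta=y^2+\varrho^2$ is positive definite and proper in $x$, uniformly on compact sets of parameters. It satisfies

$$
\dot V_\theta\le-V_\theta+y^2+2ywe^{\theta_1y}+\big(ye^{\theta_1y}+\theta_2ue^{-\theta_1y}-w\big)^2.
$$

The terms after $-V_\theta$ depend continuously on $(u,y,\theta)$ and vanish at $u=y=0$. This gives (6), so one controller regulates the plant for all $\theta_1$ and all $\theta_2\ne0$.

### 5.3 Systems with output nonlinearities

Consider

$$
\dot x=A(\theta)x+\psi(y,u,\theta),\qquad y=C(\theta)x,
$$

with $(C(\theta),A(\theta))$ detectable for each $\theta$. Near any parameter value there are constant matrices $J$ and $P>0$ with $P(A-JC)+(A-JC)^\top P\le-I$.

Write $\dot x=(A-JC)x+Jy+\psi$. Then $V=x^\top Px$ satisfies $\dot V\le-cV+\sigma_0(|u|+|y|)$ for some $c\in(0,1]$ and $\sigma_0\in\mathcal K_\infty$. By Young's inequality, $V^{2/c}$ satisfies (6). Finitely many such neighborhoods cover each $\Theta_k$, so Assumption 2 holds.

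For this class, Assumption 1 alone therefore gives global adaptive regulation. With analytic nonlinearities, the minimum phase and relative degree conditions of [4,5] are not needed for a regulator to exist.

## 6 Concluding Remarks

For analytic plants, stabilizability and detectability, locally uniform in the parameters, are sufficient for global adaptive regulation by continuous finite-dimensional output feedback. The proof rests on the GPEBO view of the initial state as a constant parameter, but it never estimates that parameter uniquely.

The controller is built with a partition of unity and is not locally Lipschitz, and we give no estimate of its transients or its sensitivity to noise. Analyticity is used only in Lemma 1. We do not know whether it, or the local uniformity in $\theta$, can be removed.

## References

[1] R. Ortega, A. Bobtsov, N. Nikolaev, J. Schiffer, D. Dochain. Generalized parameter estimation-based observers: application to power systems and chemical-biological reactors. arXiv:2003.10952, 2020.

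[2] R. Ortega, A. Bobtsov, A. Pyrkin, S. Aranovskiy. A parameter estimation approach to state observation of nonlinear systems. *Systems Control Lett.* 85, 2015.

[3] B. Mårtensson. The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. *Systems Control Lett.* 6, 1985.

[4] R. Marino, P. Tomei. Global adaptive output-feedback control of nonlinear systems, Parts I and II. *IEEE Trans. Automat. Control* 38, 1993.

[5] M. Krstić, I. Kanellakopoulos, P. Kokotović. *Nonlinear and Adaptive Control Design*. Wiley, 1995.

[6] W. Lin, C. Qian. Adaptive control of nonlinearly parameterized systems: the smooth feedback case. *IEEE Trans. Automat. Control* 47, 2002.

[7] H. Lei, W. Lin. Universal adaptive control of nonlinear systems with unknown growth rate by output feedback. *Automatica* 42, 2006.

[8] I. Karafyllis, M. Krstić. Adaptive certainty-equivalence control with regulation-triggered finite-time least-squares identification. *IEEE Trans. Automat. Control* 63, 2018.

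[9] J.-B. Pomet. Remarks on sufficient information for adaptive nonlinear regulation. *Proc. IEEE CDC*, 1992.

[10] J. Hespanha, D. Liberzon, A. S. Morse. Supervision of integral-input-to-state stabilizing controllers. *Automatica* 38, 2002.

[11] A. Teel, L. Praly. Global stabilizability and observability imply semi-global stabilizability by output feedback. *Systems Control Lett.* 22, 1994.

[12] L. Praly, A. Astolfi. Global asymptotic stabilization by output feedback under a state norm detectability assumption. *Proc. IEEE CDC-ECC*, 2005.

[13] J.-M. Coron. On the stabilization of controllable and observable systems by an output feedback law. *Math. Control Signals Systems* 7, 1994.

[14] H. Shim, A. Teel. Asymptotic controllability and observability imply semiglobal practical asymptotic stabilizability by sampled-data output feedback. *Automatica* 39, 2003.

[15] V. Andrieu, L. Brivadis, J.-P. Gauthier, L. Sacchelli, U. Serres. Exponential stabilizability and observability at the target imply semiglobal exponential stabilizability by templated output feedback. arXiv:2401.07587, 2024.

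[16] L. Brivadis, J.-P. Gauthier, L. Sacchelli, U. Serres. New perspectives on output feedback stabilization at an unobservable target. arXiv:2011.12395, 2020.

[17] A. Gokhale, A. Proskurnikov, Y. Kawano, F. Bullo. A nonlinear separation principle via contraction theory: applications to neural networks, control, and learning. arXiv:2604.15238, 2026.

[18] E. Sontag. Conditions for abstract nonlinear regulation. *Information and Control* 51, 1981.

[19] M. Krichman, E. Sontag, Y. Wang. Input-output-to-state stability. *SIAM J. Control Optim.* 39, 2001; arXiv:math/9911233.

[20] L. Praly, Y. Wang. Stabilization in spite of matched unmodeled dynamics and an equivalent definition of input-to-state stability. *Math. Control Signals Systems* 9, 1996.

[21] J. Kurzweil. On the inversion of Lyapunov's second theorem on stability of motion. *Amer. Math. Soc. Transl. Ser. 2*, 24, 1963.

[22] F. Mazenc, L. Praly, W. Dayawansa. Global stabilization by output feedback: examples and counterexamples. *Systems Control Lett.* 23, 1994.

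[23] H. Sussmann. Single-input observability of continuous-time systems. *Math. Systems Theory* 12, 1979.

[24] V. Andrieu, L. Praly. On the existence of a Kazantzis–Kravaris/Luenberger observer. *SIAM J. Control Optim.* 45, 2006.

[25] E. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. *J. Nonlinear Sci.* 12, 2002.

[26] B. Ho-Mock-Qai, W. Dayawansa. Simultaneous stabilization of linear and nonlinear systems by means of nonlinear state feedback. *SIAM J. Control Optim.* 37, 1999.

[27] A. Polyakov. Nonlinear feedback design for fixed-time stabilization of linear control systems. *IEEE Trans. Automat. Control* 57, 2012.

[28] P. Hartman. *Ordinary Differential Equations*. Wiley, 1964.

[29] R. Engelking. *Dimension Theory*. North-Holland, 1978.

[30] R. Goebel, R. Sanfelice, A. Teel. *Hybrid Dynamical Systems*. Princeton University Press, 2012.

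## Appendix A. Proof of Lemma 1

**Step 1: equal responses to (8) imply indistinguishability.** Suppose that $z=(x_0,\theta)$ and $z'=(x_0',\theta')$ give the same output under (8). Fix a polynomial $P$ of the list and put $w(t)=rP(t/\tau)$. Let $J_i(x,\theta)$ be the $i$-th time derivative at $t=0$ of the output of (1), started at $x$ with input $w$. It is continuous in $x$.

There are times $t_j\downarrow0$ such that (8) coincides with $w(t-t_j)$ on a right neighborhood of $t_j$. Hence $J_i(x(t_j),\theta)=J_i(x'(t_j),\theta')$. Letting $j\to\infty$ gives $J_i(x_0,\theta)=J_i(x_0',\theta')$ for all $i$.

The two outputs under $w$ are analytic in time, so they coincide while both exist. On compact intervals, the inputs $w$ are uniformly dense among the continuous inputs that vanish at $0$. By continuous dependence on the input, $z$ and $z'$ are indistinguishable.

**Step 2: $N$ integrals detect different responses.** Regard $r$ and $\tau$ as independent positive variables. Let $\mathcal O\subset\mathbb R^{N-1}$ be the open set of points $o=(z,z',r,\tau)$ for which both solutions under (8) exist on $[0,\tau]$ and the outputs are not identical. Define

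$$
I(o,\lambda)=\Big|\int_0^1s(1-s)e^{\lambda s}\big(y(\tau s)-y'(\tau s)\big)\,ds\Big|^2 .
$$

In the time $s$ the plant reads $dx/ds=\tau f(x,rv(s),\theta)$. Therefore every derivative $\partial_\lambda^iI$ is $C^1$ in $(o,\lambda)$. For fixed $o$, the function $I(o,\cdot)$ is analytic, and it is not identically zero by uniqueness of the Laplace transform.

Each zero of $I$ thus lies in one of the sets $\{\partial^i_\lambda I=0,\ \partial_\lambda^{i+1}I\ne0\}$. By the implicit function theorem, these sets are covered by countably many graphs of $C^1$ functions $\lambda=\lambda(o)$.

Consequently, the tuples for which $I(o,\lambda_1)=\dots=I(o,\lambda_N)=0$ for some $o\in\mathcal O$ lie in countably many $C^1$ images of open subsets of $\mathbb R^{N-1}$. They form a null set in $\mathbb R^N$. For any other tuple, $\Psi(z,\ell)=\Psi(z',\ell)$ forces equal responses to (8), and Step 1 applies. ∎

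## Appendix B. Proof of Lemma 2

We first show that candidates with close values of $\Psi$ behave alike under all bounded inputs.

**Claim 1.** *Given a compact set of levels and $c,T,e>0$, there is $\varepsilon>0$ with the following property. Let $\ell$ be in that set, and let $z,z'\in Z^+(\ell)$ satisfy $|\Psi(z,\ell)-\Psi(z',\ell)|\le\varepsilon$. Let $u$ be continuous on $[0,t_1]$, with $t_1\le T$ and $u(0)=0$. Suppose that the solution from $z$ exists there and that $|u|\le c$ and $R\le c$. Then the solution from $z'$ exists on $[0,t_1]$, and its function $R'$ satisfies $|R'-R|\le e$.*

*Proof.* The solution from $z'$ cannot escape while $|R'-R|\le e$. If the claim fails, there are therefore sequences $\ell_i,z_i,z_i',u_i$, with the difference of the values of $\Psi$ tending to zero, and first times $t_i\le T$ at which $|R_i'-R_i|=e$. On $[0,t_i]$ both trajectories lie in a compact set independent of $i$.

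Pass to a subsequence with $\ell_i\to\ell$, $z_i\to z$ and $z_i'\to z'$. Since $k(\ell_i)\le k(\ell)$ for large $i$, we have $z,z'\in Z^+(\ell)$. Moreover $\Psi(z,\ell)=\Psi(z',\ell)$, so $z$ and $z'$ are indistinguishable by Lemma 1.

Apply the *same* input $u_i$ to $z$ and $z'$. By Gronwall's inequality, for large $i$ these solutions exist on $[0,t_i]$, and their uniform distances from the solutions that start from $z_i$ and $z_i'$ tend to zero. The outputs of $z$ and $z'$ are equal, so $\sup_{[0,t_i]}|y_i-y_i'|\to0$. By (10), $|R_i'-R_i|(t_i)\to0$, a contradiction. ∎

Next we define the input used in one turn.

**Claim 2.** *There are $\bar\beta_k\in\mathcal{KL}$, nondecreasing in $k$, with the following property. For $\theta\in\Theta_k$ and $c,T,e>0$ there is a continuous function $K(t,d,\xi)$, defined for $0\le t\le d\le T$ and $\xi\in\mathbb R^n$, that vanishes at $t=0$ and $t=d$. Let $x(0)=\xi$ and $u=K(\cdot,d,\xi)$, and let $R$ solve the differential equation in (10) with $V_\theta(\xi)\le R(0)\le c$. Then the solution exists on $[0,d]$ and*

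$$
|u(t)|+R(t)\le\bar\beta_k(R(0),t)+e .
$$

*Proof.* Use the feedback of Assumption 1. We have $|\xi|\le\alpha_k(R(0))$, so (5) and (7) give $|u|+|y|\le\tilde\beta_k(R(0),t)$ for some $\tilde\beta_k\in\mathcal{KL}$. Then

$$
R(t)\le R(0)e^{-t}+e^{-t/2}\sigma\big(\tilde\beta_k(R(0),0)\big)+\sigma\big(\tilde\beta_k(R(0),t/2)\big).
$$

This defines $\bar\beta_k$, for which the asserted bound holds without the term $e$.

Approximate $F_\theta$ and $H_\theta$ locally uniformly by a sequence of smooth mappings. Any sequence of solutions of the approximating loops, with $\zeta(0)=0$ and bounded $\xi$, has a subsequence that converges uniformly on $[0,T]$ to a solution of the original loop [28, Ch. II, Theorem 3.2]. So one smooth loop has solutions on $[0,T]$ for all $|\xi|\le\alpha_k(c)$ and satisfies the bound with error $e/2$. Its solutions are unique, so its input is continuous in $(t,\xi)$. Extend that input continuously to all $\xi$.

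Finally, multiply the input by $\min\{1,t/\epsilon,(d-t)/\epsilon\}$. This does not increase $|u|$, and it changes $u$ only on a set of measure at most $2\epsilon$. By Gronwall's inequality, $R$ changes by at most $e/2$ when $\epsilon$ is small. ∎

**Choice of the constants.** Let $D=Np+3$. With $k=k(\ell)$, put

$$
Q_k(c)=\bar\beta_k(2c,0)+2c,\qquad c_0=\alpha_k(2r)+\sigma\big(r+3rL_k(3r)\big),\qquad \bar c=Q_k^D(c_0),
$$

where $Q_k^i$ is the $i$-th iterate. During probing, $|u|\le c_0$ and $R\le c_0$ for all candidates in $Z^+(\ell)$.

For fixed $k$, both $\bar c$ and $\int_0^\tau|W||y|\,dt$ are bounded by $\mathcal K_\infty$ functions of $r$. Choose $\kappa\in\mathcal M$ that strictly exceeds both for $r>0$. This choice does not involve $\eta$.

Now choose continuous positive functions $e$, $T_0$ and $\varepsilon$ of $\ell$, in this order, such that

$$
3e\le c_0,\qquad Q_k^D(3e)\le\eta,\qquad T_0\ge1/r,\qquad \bar\beta_k(2\bar c,T_0)\le e,
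$$

and such that Claim 1 holds at level $\ell$ for the numbers $2\bar c$, $T:=\tau+DT_0$ and $e$. Each condition only asks that a function be small or large enough, with a threshold that is locally uniform in $\ell$. So continuous choices exist.

**Choice of the candidates.** The set

$$
\mathcal S=\{(\ell,\Psi(z,\ell)):\ z\in Z(\ell)\}
$$

is closed in $(0,\infty)\times\mathbb R_+\times\mathbb R^{Np}$. Each point $(\ell_0,\Psi(z_0,\ell_0))$ of $\mathcal S$, with $z_0\in Z(\ell_0)$, has a relatively compact open neighborhood in $\mathcal S$ on which

$$
z_0\in Z^+(\ell),\qquad |\Psi(z_0,\ell)-Y|<\varepsilon(\ell). \tag{14}
$$

A subset of $\mathbb R^{D-1}$ has covering dimension at most $D-1$. Hence each of its open covers has a countable, locally finite open refinement in which no point lies in more than $D$ sets [29].

We obtain candidates $z_j$, open sets $O_j\subset\mathcal S$ on which (14) holds for $z_j$, and a partition of unity $w_j$ with $\operatorname{supp}w_j\subset O_j$. Each point lies in at most $D$ supports. For the parameter of $z_j$, let $K_j$ be given by Claim 2, with constants that dominate $2\bar c$ and $T$ on $O_j$ and with an error that is at most $e$ on $O_j$.

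**The plan.** Let $(\ell,Y)\in\mathcal S$, and let $j_1<\dots<j_l$, with $l\le D$, be the indices whose supports contain this point. Put

$$
t_0=\tau,\qquad d_i=DT_0\,w_{j_i}(\ell,Y),\qquad t_i=t_{i-1}+d_i,
$$

so that $t_l=T$. Apply (8) on $[0,t_0]$, and then

$$
u(t)=K_{j_i}\big(t-t_{i-1},\,d_i,\,\xi_{j_i}(t_{i-1})\big),\qquad t_{i-1}\le t\le t_i. \tag{15}
$$

Here $\xi_j$ is the copy of the plant that starts from $z_j$ and is driven by the input defined so far. We write $R_j$ for its function (10).

Take any $z\in Z(\ell)$ with $\Psi(z,\ell)=Y$. We prove by induction that (15) is well defined and that $|u|$ and $R$ are at most $Q_k^i(c_0)$ on $[0,t_i]$. This holds for $i=0$.

Assume it for $i-1$, and put $j=j_i$. Let $c$ be any number with $R(t_{i-1})\le c$ and $e\le c\le Q_k^{i-1}(c_0)$. By (14) and Claim 1, the copy $\xi_j$ exists on $[0,t_{i-1}]$ and $|R_j-R|\le e$ there. In particular, $R_j(t_{i-1})\le2c$. Claim 2 then gives, on $[t_{i-1},t_i]$,

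$$
|u(t)|+R_j(t)\le\bar\beta_k(2c,t-t_{i-1})+e\le\bar c .
$$

Thus $|u|$ and $R_j$ are at most $2\bar c$ on $[0,t_i]$. Apply Claim 1 again, with the roles of $z$ and $z_j$ exchanged. The solution from $z$ exists on $[0,t_i]$, and

$$
R(t)\le\bar\beta_k(2c,t-t_{i-1})+2e\le Q_k(c),\qquad t_{i-1}\le t\le t_i. \tag{16}
$$

Taking $c=Q_k^{i-1}(c_0)$ completes the induction. Hence $|u|,R\le\bar c<\kappa_a(r)$ on $[0,T]$.

Some weight is at least $1/D$, so some turn has $d_i\ge T_0$. At its end, (16) gives $R\le3e$. Apply (16) to the remaining turns with $c=3e,Q_k(3e),\dots$, which is allowed because $3e\le c_0$. We get $R(T)\le Q_k^D(3e)\le\eta$. This proves (b).

**Continuity.** Near a given point of $\mathcal S$, only the indices in its own list can occur, and nearby points lie in all the corresponding sets $O_j$. We may therefore use that fixed list, with absent indices having turns of zero length. Each $K_j$ is continuous and vanishes at both ends of its turn. By induction on $i$ and continuous dependence of the copies, the input is jointly continuous in $(t,\ell,Y)$.

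So $U$ is defined and continuous on the closed set where $t\le\tau$, or $t\ge T$, or $(\ell,Y)\in\mathcal S$. Extend it by Tietze's theorem, and project it radially onto the ball of radius $\kappa_a(r)$. This gives (a). ∎

## Appendix C. Proof of Proposition 1

The functions $U$ and $W$ vanish at $\hat t=0$ and $\hat t=T$, so (13) is continuous in $\phi$ on the circle. It is continuous at $r=0$ because $|U|\le\kappa_a(r)$, $1/T\le r$ and $|W|\le Cr/\tau$ for a constant $C$. The derivatives of $\rho$, $r$ and $a$ are nonnegative when these variables vanish. Hence solutions exist in the state space and can be continued as long as they are bounded.

Fix $\theta\in\Theta_k$ and a maximal solution. Write $V=V_\theta(x)$, and regard $\phi$ as a nondecreasing real variable.

**Step 1: the norm estimate.** By (6),

$$
V\le\rho+V(0)e^{-t}. \tag{17}
$$

Say that the estimate is *valid* when $V\le(2+a)\rho$. Since $\dot a\ge0$, the quantity $\Delta=V-(2+a)\rho$ satisfies $\dot\Delta\le-\Delta$. So an estimate that is valid stays valid. As long as it is not valid, we have $V>2\rho$, and (17) gives

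$$
\rho\le V(0)e^{-t},\qquad V\le2V(0)e^{-t}. \tag{18}
$$

We also record that, for $Y\ne0$,

$$
\tfrac d{dt}|Y|\le|W||y|-\big[|Y|-\kappa_a(r)\big]_+|Y|. \tag{19}
$$

**Step 2: growth along one arc.** Suppose that the estimate is valid, so that $|x|\le\alpha_k((2+a)\rho)$. If moreover $x\ne0$, $|u|\le|x|$ and $k\le a+\rho$, then (7) and (11) give

$$
\tfrac d{dt}\Gamma(|x|)\le L_k(|x|)\mu(|x|)\le g_a(\rho). \tag{20}
$$

On a fast arc we have $u=0$ and $\omega\ge\nu(\phi)g_a(\rho)$, and $\omega>0$ whenever $\rho>0$. Hence $\int g_a(\rho)\,dt\le\int_0^1d\phi/\nu=\pi$.

On a slow arc, $r$ and $a$ are constant and $|u|\le\kappa_a(r)$. Whenever $\rho\ge2\kappa_a(r)$ we have $\omega\ge g_a(\rho)$. So the integral of $g_a(\rho)$ over these times is at most $1$.

Let $t'\le t$ belong to one arc, with the estimate valid at $t'$. Define three constants:

- $\bar a$ is the supremum of $a$ on the arc. It is finite because $r$ is constant while $a$ increases.
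- $\bar\kappa=\kappa_a(r)$ on a slow arc, and $\bar\kappa=0$ on a fast arc.
- $\bar k=0$ if $a(t')\ge k$, and $\bar k=k$ otherwise.

Put $\bar x=\bar\kappa+\alpha_k\big((2+\bar a)(2\bar\kappa+\bar k)\big)$. If $|x|>\bar x$, then $|u|\le|x|$ and $\rho>2\bar\kappa+\bar k$, so (20) applies. Integrating it gives

$$
|x(t)|\le E\big(\max\{|x(t')|,\bar x\}\big). \tag{21}
$$

By (18) and (21), $x$ is bounded on each arc. So is $\rho$, which is the output of a stable filter. So is $r$, which increases by at most $\sup\gamma_a(\rho)$, and so is $Y$, by (19). Thus the solution is bounded over any finite number of arcs.

**Step 3: the case of bounded $\phi$.** By Step 2 the solution is bounded, so it is defined on $[0,\infty)$. The function $\omega$ is integrable and uniformly continuous, so $\omega\to0$ by Barbalat's lemma. Its first term gives $r\to0$, and its last term then gives $\rho\to0$.

Now $x\to0$ by (17), $u\to0$ by Lemma 2(a), and $Y\to0$ by (19). The gain $a$ is monotone and bounded, so it converges.

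**Step 4: one cycle.** From now on $\phi$ is unbounded. Number the complete cycles, and let $r_j,a_j$ be the values of $r,a$ on the slow arc of the $j$-th one. The first third of the fast arc gives $a_{j+1}=a_j+r_j$.

In the second third, $w=r$ and $w=Y$ both satisfy $\frac d{dt}\arctan\sqrt{|w|}\le-\frac\pi2\omega b_2$ while they are nonzero. So both are brought to zero, and $Y$ stays there until the slow arc begins. In the last third, the mean value theorem gives a time $s_j$ with

$$
r_j=\gamma_{a_j}(\rho(s_j)). \tag{22}
$$

We claim:

> If the estimate is valid and $a\ge k$ at the start of cycle $j$, then $r_{j+1}\le r_j/2$.

On the fast arcs of cycles $j$ and $j+1$, (21) holds with $\bar x=0$. Together with (7), (11) and the equation for $\rho$, this gives, for $t'\le t$ in the same fast arc,

$$
|x(t)|+\rho(t)\le\gamma_{a(t')}(\rho(t')). \tag{23}
$$

By (22) and (23), the slow arc of cycle $j$ starts with $|x|+\rho\le r_j$ and $Y=0$. If $r_j=0$, then $x$, $\rho$ and $r$ remain zero, and the claim holds.

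Otherwise $z=(x,\theta)$ belongs to $Z(\ell)$, where $\ell=(r_j,a_j)$. As long as $\rho$ and $|Y|$ are below $\kappa_{a_j}(r_j)$, we have $\omega=1/T(\ell)$, and $\hat t$ is the time elapsed on the arc. The input is then (8), the state $Y$ reaches $\Psi(z,\ell)$ at $\hat t=\tau$ and stays there, and the plant receives $U(\cdot,\ell,\Psi(z,\ell))$. Also $\rho\le R$, since both obey the same equation and $\rho$ starts below $R(0)$.

By the strict inequalities in Lemma 2(b), neither threshold is reached. The slow arc therefore ends with $\rho\le\eta(\ell)$. Then (22), (23) and (12) give

$$
r_{j+1}\le\gamma_{a_j+r_j}\big(\gamma_{a_j}(\eta(\ell))\big)\le r_j/2 .
$$

**Step 5: the gain is bounded.** Suppose that $\sum_jr_j=\infty$, that is, $a\to\infty$. By (22), $\rho(t^*)>0$ at some time $t^*$. Since $\dot\rho\ge-\rho$, we have $\rho(t)\ge\rho(t^*)e^{t^*-t}$ for $t\ge t^*$. By (17), the ratio $V/\rho$ is bounded from then on.

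Hence, eventually, the estimate is valid and $a\ge k$. Step 4 then makes $r_j$ summable, a contradiction. So $a$ has a finite limit $a_\infty$, and $r_j\to0$.

**Step 6: convergence.** On $[s_j,s_{j+1}]$ we have $r\le r_j+r_{j+1}$, and $\phi$ advances by less than $3$. Put $\kappa_j^*=\kappa_{a_\infty}(r_j+r_{j+1})$. Whenever $\rho>2\kappa_j^*$ on this interval,

$$
-\tfrac d{dt}\Gamma(\rho)\le\mu(\rho)\le g_a(\rho)\le\omega .
$$

By (22), $\rho(s_{j+1})\le r_{j+1}$. Integrating backwards from $s_{j+1}$ gives

$$
\rho(t)\le E\big(\max\{r_{j+1},2\kappa_j^*\}\big),\qquad s_j\le t\le s_{j+1}.
$$

Thus $\rho$ and $r$ tend to zero at the end of the interval of existence. By (17) and (19), the whole solution is bounded, so that interval is $[0,\infty)$. The convergence of $x$, $u$ and $Y$ follows as in Step 3. ∎

## Appendix D. Proof of Proposition 2

**Necessity.** Take a controller that achieves (4), start it from $\chi=0$ and $\phi=0$, and compose it with $y=h(x,\theta)$. The result is a continuous state feedback that satisfies (5), with the same function $\beta$ for all $\theta$.

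**Sufficiency.** Here $a\equiv0$ and $k=0$. Steps 1–4 and 6 of Appendix C use the law for $a$ only through $\dot a\ge0$ and $a_{j+1}\le a_j+r_j$, so they remain true.

Step 5 is replaced by the following argument for $r_j\to0$. If the estimate ever becomes valid, this follows from Step 4. Otherwise (18) holds throughout. The solution is then bounded and defined on $[0,\infty)$, and $r_j\to0$ by (22). So all solutions satisfy (3).

We next bound the solution by $\mathcal K_\infty$ functions of $|x(0)|+|\chi(0)|$ that do not depend on $\theta$.

- Until the estimate is valid, (18) gives such bounds on $x$ and $\rho$, and $r\le r(0)+\gamma_0(\sup\rho)$.
- At most three arcs separate that moment from the slow arc of the first cycle that starts with a valid estimate. On each of them (21) holds with $\bar k=0$, so it gives bounds of the same kind.
- From then on, Step 4 gives $\rho<\kappa_0(r_j)$ on the slow arc of cycle $j$, and $\rho\le r_j$ on the next fast arc, with $r_{j+1}\le r_j/2$. Throughout, $|x|\le\alpha_0(2\rho)$.
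- Finally, (19) gives $|Y|\le\max\{|Y(0)|,\ \sup\kappa_0(r)+(\sup|W||y|)^{1/2}\}$.

Regard $\theta$ as a constant state in the compact set $\Theta$. We have shown that the compact set $\{x=0,\chi=0\}$ is stable and globally attractive for a continuous differential equation on a closed state space. For such equations, these two properties imply a $\mathcal{KL}$ estimate of the distance to the set [30, Theorem 7.12]. Since $|u|\le\kappa_0(r)$, this proves (4). ∎
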